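\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spheres without Hodge--Riemann relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hard Lefschetz theorem for simplicial polytopes is known to extend to all simplicial spheres, provided that the linear system of parameters is chosen suitably. We determine how far the Hodge--Riemann relations extend in the same sense. Every simplicial sphere has real parameters and a linear form which satisfy these relations in degrees $0$ and $1$. However, for every $d\geq 4$ there is a flag shellable $(d-1)$-sphere for which they fail in each degree $2\leq k\leq d/2$, for all real parameters and all linear forms. The method also gives $(d-1)$-spheres with $d+4$ vertices which support no complete fan. This number of vertices is the smallest possible.
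\end{abstract}

\maketitle

\section*{Introduction}

In 1980, Stanley \cite{St1} proved the necessity part of the $g$-theorem by applying the hard Lefschetz theorem to the face ring of a simplicial polytope. McMullen \cite{Mc} later gave a convex-geometric proof, whose induction runs on a stronger statement. Let $\Delta$ be an oriented simplicial $(d-1)$-sphere, let $\Theta$ be a linear system of parameters (l.s.o.p.) of its Stanley--Reisner ring $\RR[\Delta]$, and let $A=\RR[\Delta]/(\Theta)$. The orientation gives an isomorphism $\deg:A_d\to\RR$. For $\ell\in A_1$ and $k\leq d/2$, put
$$Q_k(u)=\deg(\ell^{d-2k}u^2)\quad(u\in A_k),\qquad P_k=\{u\in A_k:\ell^{d-2k+1}u=0\}.$$
The pair $(\Theta,\ell)$ satisfies the \emph{Hodge--Riemann relation in degree $k$} if $(-1)^kQ_k$ is positive definite on $P_k$. McMullen proved that the boundary of a simplicial polytope has a pair satisfying these relations in all degrees. They imply the hard Lefschetz property, and they play the same role in the Hodge theory of matroids \cite{AHK}.

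By the work of Adiprasito \cite{Ad} and Papadakis--Petrotou \cite{PP} (see also \cite{APP,KX}), a generic pair $(\Theta,\ell)$ has the hard Lefschetz property for every simplicial sphere. These proofs replace definiteness of $Q_k$ by non-degeneracy on ideals or by anisotropy. More recently, Larson, Novik and Stapledon \cite{LNS} studied the determinant of the generic form, and Adiprasito and Hakavuori \cite{AH} expressed the pairing by linking numbers.

These results leave open whether every sphere satisfies the Hodge--Riemann relations for \emph{some} real pair $(\Theta,\ell)$. Many spheres support no fan, and so have no ample class, as is stressed in \cite{Ad}. But this does not decide the question, since $\Theta$ need not come from a fan and $\ell$ need not be convex. In this paper we answer the question in every dimension and every degree.

\begin{itemize}
\item Every simplicial sphere has a pair $(\Theta,\ell)$ which satisfies the Hodge--Riemann relations in degrees $0$ and $1$ (Theorem \ref{degreeone}).
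\item For every $d\geq4$ there is a flag shellable $(d-1)$-sphere such that $Q_k$ is not definite on $P_k$ for any $\Theta$, any $\ell$ and any $2\leq k\leq d/2$ (Theorem \ref{main}).
\end{itemize}

Thus the Lefschetz theorem for spheres cannot be deduced from Hodge--Riemann relations for any choice of parameters, even for flag shellable $3$-spheres. To our knowledge, no sphere was previously known to violate the relations for all parameters.

The second result rests on the following observation. Suitable balls carry a primitive class supported in their interior, and the value of $Q_k$ on this class changes sign when the ball is placed in the sphere with the opposite orientation. We construct spheres containing about $n^{4/3}$ such balls on a common set of $O(n)$ vertices, with arbitrarily prescribed orientations. The parameters at these vertices can accommodate only $\exp(O(n\log n))$ of the prescriptions. This last step is the sign-pattern argument by which Goodman--Pollack \cite{GP} and Alon \cite{Al} bounded the number of polytopes.

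Section 1 collects the results we use, and Section 2 treats degree one. The spheres are constructed in Section 3, and Theorem \ref{main} is proved in Section 4. In Section 5 we prescribe orientations in spheres with few vertices, and obtain $(d-1)$-spheres with $d+4$ vertices which support no complete fan.

\section{Face rings and volume polynomials}

Our references for face rings and for shellability are \cite{St2} and \cite{Bj}. A complex is \emph{flag} if every set of pairwise adjacent vertices is a face. For a real simplicial $(d-1)$-chain $\mu$ and an ordered $d$-set $F$, we write $\mu_F$ for the coefficient of $F$ in $\mu$.

Let $\Delta$ be a simplicial $(d-1)$-sphere with vertex set $V$ and fundamental cycle $\mu$, where $d\geq2$. A map $p:V\to\RR^d$ defines linear forms $\theta_i=\sum_v p(v)_ix_v$. They form an l.s.o.p.\ $\Theta$ if and only if
$$[F]=\det(p(v):v\in F)$$
is non-zero for every facet $F$. In this case $\dim A_j=h_j(\Delta)$, and the degree map is determined by
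\begin{equation}\label{degree}
\deg(x_F)=\mu_F/[F],\qquad\text{where } x_F=\prod_{v\in F}x_v.
\end{equation}

Now let $\mu$ be any real $(d-1)$-cycle on a finite set $V$. Suppose that the vectors $p(v)$ and one further vector $\xi$ are in general position, that is, any $d$ of them are linearly independent. For a $d$-set $F$, write $\xi=\sum_{v\in F}\xi_{F,v}\,p(v)$. The \emph{volume polynomial} of $\mu$ is the following polynomial in $y\in\RR^V$:
\begin{equation}\label{volume}
\Vol_\mu(y)=\sum_F\frac{\mu_F}{[F]}\cdot\frac{\big(\sum_{v\in F}\xi_{F,v}\,y_v\big)^d}{\prod_{v\in F}\xi_{F,v}}.
\end{equation}
If $\mu$ is the fundamental cycle of $\Delta$ and $\ell=\sum_v y_vx_v$, then $\Vol_\mu(y)=\deg(\ell^d)$ (see \cite{AM,KX}). Hence the Hessian of $\Vol_\mu$ at $y$ is the pullback of $d(d-1)Q_1$ under $\RR^V\to A_1$.

The next lemma combines standard facts on balls.

\begin{lemma}\label{ball}
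Let $\Delta$ be a PL $(d-1)$-sphere with an l.s.o.p.\ $\Theta$, and let $\Gamma\subset\Delta$ be a PL $(d-1)$-ball. Let $\omega\subset\RR[\Gamma]$ be the ideal generated by the monomials $x_G$ with $G\in\Gamma\setminus\partial\Gamma$. Then $W=\omega/\Theta\omega$ embeds in $A$ as an ideal, and $\dim W_j=h_{d-j}(\Gamma)$ for all $j$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be generated by the facets of $\Delta$ outside $\Gamma$. By Newman's theorem \cite[Corollary 3.13]{RS}, it is a ball, and $\Gamma\cap\Gamma'=\partial\Gamma$. So we have an exact sequence
$$0\longrightarrow\omega\longrightarrow\RR[\Delta]\longrightarrow\RR[\Gamma']\longrightarrow0.$$
It remains exact modulo $\Theta$ because $\RR[\Gamma']$ is Cohen--Macaulay of dimension $d$. The dimension formula holds because $\omega$ is the canonical module of $\RR[\Gamma]$ \cite[II, Theorem 7.3]{St2}.
\end{proof}

We also need the following form of Warren's bound.

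\begin{lemma}[\cite{Wa,PR}]\label{warren}
Let $f_1,\dots,f_s$ be real polynomials of degree at most $D$ in $M$ variables, where $s\geq M\geq2$. The vector $(\operatorname{sign}f_i(z))_i\in\{-1,0,1\}^s$ takes at most $(50Ds/M)^M$ values as $z$ ranges over $\RR^M$.
\end{lemma}

\section{The relations in degree one}

In this section we obtain the required signature one eigenvalue at a time, by splitting vertices. Vertex splitting and contraction of cycles were used in rigidity theory by Whiteley \cite{Wh} and Fogelsanger \cite{Fo}. What we need in addition is that the sign of each new eigenvalue can be chosen.

\begin{definition}
A real $(d-1)$-cycle $\mu$ is \emph{$r$-good} if there are $p,\xi$ in general position and a point $y$ such that $\Vol_\mu(y)>0$ and the Hessian of $\Vol_\mu$ at $y$ has at least $r$ negative eigenvalues.
\end{definition}

Every non-zero cycle is $0$-good. Indeed, the coefficient of $\prod_{v\in F}y_v$ in \eqref{volume} is $d!\,\mu_F/[F]$, and applying a reflection to $p$ and $\xi$ changes the sign of $\Vol_\mu$.

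For distinct $u,v\in V$, let $\mu'$ be the image of $\mu$ under the simplicial map which sends $v$ to $u$ and fixes the other vertices. We call this contraction \emph{admissible} if $\mu_F\neq0$ for some $F\supset\{u,v\}$.

\begin{lemma}\label{split}
If $\mu'$ is obtained from $\mu$ by an admissible contraction and $\mu'$ is $r$-good, then $\mu$ is $(r+1)$-good.
\end{lemma}

\begin{proof}
Let $p,\xi,y'$ show that $\mu'$ is $r$-good. Choose $w\in\RR^d$ in general position with respect to $p$ and $\xi$, and for small $t\neq0$ put
$$p(v)=p(u)+tw,\qquad y_v=y_u+t\eta.$$
The enlarged configuration is in general position, and $(y',\eta)$ are linear coordinates on $\RR^V$. We expand \eqref{volume} in $t$.

The terms with $F\not\supset\{u,v\}$ are regular at $t=0$, where they add up to $\Vol_{\mu'}(y')$. Their coefficients of $t$ have degree at most one in $\eta$. Next let $F=(G,u,v)$. Put $\delta_G=\det(p(G),p(u),w)$, and write
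$$\xi=\sum_{z\in G}a_zp(z)+a\,p(u)+b\,w,\qquad \lambda_G=\sum_{z\in G}a_zy_z+ay_u+b\eta.$$
Then $[F]=t\delta_G$, $\xi_{F,z}=a_z$, $\xi_{F,u}=a-b/t$ and $\xi_{F,v}=b/t$. So the term of $F$ is
$$\frac{t\,\mu_F\,\lambda_G^d}{\delta_G\,b\,(ta-b)\prod_{z\in G}a_z}.$$
It follows that $\Vol_\mu=\Vol_{\mu'}(y')+tR(y',\eta)+O(t^2)$ coefficientwise, where
$$\frac{\partial^2R}{\partial\eta^2}=-d(d-1)\sum_{F=(G,u,v)}\frac{\mu_F\,\lambda_G^{d-2}}{\delta_G\prod_{z\in G}a_z}.$$
The coefficient of $\prod_{z\in G}y_z$ in this polynomial is $-d!\,\mu_F/\delta_G$, so the polynomial is non-zero by admissibility. After a small change of $y'$, we may choose $\eta$ so that it takes a value $c\neq0$.

Let $E$ be an $r$-dimensional space on which the Hessian of $\Vol_{\mu'}$ at $y'$ is negative definite, with matrix $M$. On $E\oplus\RR\,\partial_\eta$ the Hessian of $\Vol_\mu$ is
$$\begin{pmatrix}M+O(t)&O(t)\\O(t)&tc+O(t^2)\end{pmatrix}.$$
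The Schur complement of the upper left block is $tc+O(t^2)$. For small $t$ with $tc<0$, the matrix is therefore negative definite, and $\Vol_\mu$ is still positive.
\end{proof}

\begin{lemma}\label{contract}
The fundamental cycle of a simplicial $(d-1)$-sphere with $n$ vertices can be taken to a non-zero cycle by $n-d-1$ admissible contractions.
\end{lemma}

\begin{proof}
Any two facets are joined by a path of adjacent facets. Hence we can order the vertices so that, with $V_i=\{v_1,\dots,v_i\}$, the set $V_d$ is a facet and each $v_i$ with $i>d$ lies in a facet contained in $V_i$. Let $\mu_i$ be obtained from $\mu$ by collapsing each connected component of the graph induced on $V\setminus V_i$ to one vertex. Then $\mu_n=\mu$, and $\mu_d\neq0$ since its coefficient of $V_d$ is $\pm1$. The graph on $V\setminus V_d$ is connected by Alexander duality. So $n-d-1$ identifications are made in total, and we must check that they are admissible.

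Let $v=v_i$ with $i>d$, and let $C_1,\dots,C_s$ be the components of $V\setminus V_i$ adjacent to $v$. We pass from $\mu_i$ to $\mu_{i-1}$ by merging $C_j$ with the class $D=\{v\}\cup C_1\cup\dots\cup C_{j-1}$, for $j=1,\dots,s$. Among the facets containing $v$, some meet $C_j$ and one lies in $V_i$. These facets are connected through ridges containing $v$. So two adjacent ones $F,F'$ satisfy $F\cap C_j\neq\emptyset$ and $F'\cap C_j=\emptyset$. No edge joins different components, so $F=G\cup\{v,c\}$ with $c\in C_j$ and $G\subset V_{i-1}$.

For the same reason, any facet which maps onto $G\cup\{D,C_j\}$ contains $G\cup\{v\}$. It is then $F$ or $F'$, and $F'$ misses $C_j$. Thus the coefficient of $G\cup\{D,C_j\}$ in the current cycle is $\pm1$.
\end{proof}

\begin{theorem}\label{degreeone}
Every oriented simplicial $(d-1)$-sphere with $d\geq2$ has a real pair $(\Theta,\ell)$ which satisfies the Hodge--Riemann relations in degrees $0$ and $1$.
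\end{theorem}

\begin{proof}
Let $n$ be the number of vertices. By Lemmas \ref{split} and \ref{contract}, there is a pair such that $Q_1(\ell)=\deg(\ell^d)>0$ and $Q_1$ has at least $n-d-1$ negative eigenvalues. Since $\dim A_1=n-d$, the form $Q_1$ is negative definite on the orthogonal complement of $\ell$, which is $P_1$.
\end{proof}

\section{Spheres with prescribed orientations}

In this section we place many copies of one ball in a $3$-sphere. The ball is the join of two paths, which is also the starting point of a construction of Nevo, Santos and Wilson \cite{NSW}.

Fix $m\geq3$. Let $B$ be the join of the paths $a_1,\dots,a_m$ and $b_1,\dots,b_m$. It is a flag PL $3$-ball with facets
$$F_{ij}=\{a_i,a_{i+1},b_j,b_{j+1}\}\qquad(1\leq i,j<m).$$
Its boundary is the union of the two discs
\begin{align*}
D^0&=\langle\{a_1,b_j,b_{j+1}\},\{a_j,a_{j+1},b_1\}:1\leq j<m\rangle,\\
D^1&=\langle\{a_m,b_j,b_{j+1}\},\{a_j,a_{j+1},b_m\}:1\leq j<m\rangle,
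\end{align*}
which meet in the cycle $C=(a_1,\dots,a_m,b_1,\dots,b_m)$. If we add the $F_{ij}$ to $D^0$ in lexicographic order, then the new faces of $F_{ij}$ are exactly those containing $\{a_{i+1},b_{j+1}\}$. So $B$ is obtained from $D^0$ by shelling steps. By symmetry, the same holds for $D^1$.

The vertex sets of the copies come from the usual deletion argument.

\begin{lemma}\label{blocks}
For large $n$ and $N=\lceil n^{4/3}\rceil$, there are $2m$-subsets $T_1,\dots,T_N$ of $[n]$ such that
\begin{itemize}
\item[(i)] any two of them share at most one element;
\item[(ii)] there are no distinct $u,v,w\in[n]$ such that $\{u,v\}$, $\{v,w\}$, $\{u,w\}$ lie in three different sets $T_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $2N$ subsets of size $2m$ independently and uniformly. A given pair violates (i) with probability $O(n^{-2})$, and a given triple violates (ii) with probability $O(n^{-3})$. The expected number of violations is $O(n)$, which is less than $N$. Delete one set from each violation.
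\end{proof}

List $T_s$ in increasing order as $a_1,\dots,a_m,b_1,\dots,b_m$. This gives copies $B_s$, $D_s^0$, $D_s^1$, $C_s$ of the above complexes. The union $X=\bigcup_sB_s$ is flag. Indeed, by (i) and (ii) the edges of any clique belong to a single $B_s$, and $B_s$ is flag.

\begin{proposition}\label{construction}
There are fundamental chains $\beta_s$ of the balls $B_s$ with the following property. For every $\eps\in\{\pm1\}^N$ there is an oriented flag shellable $3$-sphere $H_\eps\supset X$ whose fundamental cycle restricts to $\eps_s\beta_s$ on $B_s$ for all $s$.
\end{proposition}

\begin{proof}
Let $Z$ be the cycle $(1,1',2,2',\dots,n,n')$, where the $i'$ are new vertices. The set $T_s$ cuts $Z$ into $2m$ arcs, and each arc forms a cycle with an edge of $C_s$. Cone off each of these cycles with its own new vertex, and let $E_s$ be the union of the $2m$ cones. Then $E_s\cup D_s^0$ and $E_s\cup D_s^1$ are discs with boundary $Z$. We orient all discs with boundary $Z$ so that they induce the same orientation on $Z$. The two discs then have the same orientation on $E_s$, so we can define $\beta_s$ by
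$$\partial\beta_s=[E_s\cup D_s^1]-[E_s\cup D_s^0].$$

Given $\eps$, put $L_s=E_s\cup D_s^0$ and $U_s=E_s\cup D_s^1$ if $\eps_s=1$, and interchange the two if $\eps_s=-1$. Let $U_0=L_{N+1}$ be the cone over $Z$ with a new apex. By Lemma \ref{blocks}(i) we have $U_s\cap L_{s+1}=Z$, so $S_s=U_s\cup L_{s+1}$ is a $2$-sphere for $0\leq s\leq N$. With new vertices $w_0,\dots,w_N$, let
$$H=(w_0*S_0)\cup B_1\cup(w_1*S_1)\cup B_2\cup\dots\cup B_N\cup(w_N*S_N).$$
Every triangle of $H$ lies in exactly two tetrahedra.

We shell the pieces in the displayed order. The first is a cone over a $2$-sphere, hence shellable. The ball $B_s$ meets the earlier pieces in $D_s^0$ or $D_s^1$, so it can be added by shelling steps. The cone $w_s*S_s$ meets the earlier pieces in $U_s$ if $0<s<N$, and in $S_N$ if $s=N$. Triangulated discs are shellable and every partial shelling of a $2$-sphere extends \cite{DK}. So $S_s$ has a shelling which begins with the triangles of $U_s$, and we add the tetrahedra $w_s*\tau$ in this order. The first one is attached along $\tau$. Each later one is attached along the cones over the old edges of $\tau$ in this shelling, together with $\tau$ itself if $\tau\in U_s$ or $s=N$. Thus $H$ is a shellable closed pseudomanifold, and hence a PL $3$-sphere \cite[Theorem 11.4]{Bj}.

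Since $\partial(\eps_s\beta_s)=[U_s]-[L_s]$, the boundary of the chain
$$\sum_{s=1}^N\eps_s\beta_s+\sum_{s=0}^Nw_s*\big([L_{s+1}]-[U_s]\big)$$
is $[L_{N+1}]-[U_0]=0$. So this chain is a fundamental cycle with the required restrictions.

Finally, let $H_\eps$ be obtained by stellar subdivision of all faces of $H$ of positive dimension which are not in $X$, in order of decreasing dimension. This leaves $X$ unchanged and preserves shellability \cite{PB}. A face of $H_\eps$ consists of the barycenters of a chain of subdivided faces and a set $\sigma$ contained in all of them, where $\sigma\in X$ or $\sigma$ is a vertex of $H$. Since $X$ is flag, these conditions can be checked on pairs of vertices. Hence $H_\eps$ is flag.
\end{proof}

\section{The relations in higher degrees}

We are now ready to prove the main result.

\begin{theorem}\label{main}
For every $d\geq4$ there is a flag shellable $(d-1)$-sphere $\Delta$ with the following property. For every l.s.o.p.\ $\Theta$ of $\RR[\Delta]$, every linear form $\ell$ and every $2\leq k\leq d/2$, the form $Q_k$ is neither positive definite nor negative definite on $P_k$.
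\end{theorem}

Put $e=d-4$, and fix $m\geq5$ with $(m-2)(m-4)>2^e$. Let $\Sigma$ be the oriented boundary of the $e$-dimensional cross-polytope, with $\Sigma=\{\emptyset\}$ if $e=0$. In the notation of Section 3, let
$$\Delta_\eps=H_\eps*\Sigma,\qquad\Gamma_s=B_s*\Sigma,\qquad\gamma_s=\beta_s*[\Sigma].$$
Then $\Delta_\eps$ is a flag shellable $(d-1)$-sphere, and its fundamental cycle restricts to $\eps_s\gamma_s$ on the PL ball $\Gamma_s$.

All the $\Gamma_s$ have their vertices in $[n]\cup V(\Sigma)$. We record the coefficients of $\Theta$ and $\ell$ at these vertices as a point
$$z\in\RR^M,\qquad M=(d+1)(n+2e).$$
Suppose that $z$ defines an l.s.o.p.\ of $\RR[\Gamma_s]$. Let $\omega_s$ and $W_s=\omega_s/\Theta\omega_s$ be as in Lemma \ref{ball}. For $2\leq k\leq d/2$, put
$$K_{s,k}=\{u\in(W_s)_k:\ell^{d-2k+1}u=0\}.$$
Fix a facet $F$ of $\Gamma_s$. The space $(W_s)_d$ is one-dimensional and is spanned by $x_F$, so the equation
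\begin{equation}\label{local}
\ell^{d-2k}u^2=q_{s,k}(u)\,(\gamma_s)_F\,[F]\,x_F
\end{equation}
defines a quadratic form $q_{s,k}$ on $K_{s,k}$. Both $K_{s,k}$ and $q_{s,k}$ are defined inside $\RR[\Gamma_s]$. They depend on $z$, but not on $\eps$ or on the coefficients at the other vertices.

\begin{lemma}\label{primitive}
Let $\Theta$ be an l.s.o.p.\ of $\RR[\Delta_\eps]$, let $\ell$ be a linear form, and let $2\leq k\leq d/2$. Then $K_{s,k}$ is a non-zero subspace of $P_k$, on which $Q_k=\eps_sq_{s,k}$.
\end{lemma}

\begin{proof}
The inclusion follows from Lemma \ref{ball}, and the equality follows from \eqref{degree} and \eqref{local}. It remains to show that $K_{s,k}\neq0$. Put $a=m-2$ and $c_j=\binom ej$. The $h$-polynomial of $\Gamma_s$ is $(1+at)^2(1+t)^e$. By Lemma \ref{ball},
\begin{align*}
\dim(W_s)_k&=h_{d-k}(\Gamma_s)=a^2c_{k-2}+2ac_{k-3}+c_{k-4},\\
\dim(W_s)_{d-k+1}&=h_{k-1}(\Gamma_s)=a^2c_{k-3}+2ac_{k-2}+c_{k-1}.
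\end{align*}
Since $0\leq k-2\leq e/2$, we have $c_{k-2}-c_{k-3}\geq1$. Therefore
$$\dim K_{s,k}\geq a(a-2)(c_{k-2}-c_{k-3})-c_{k-1}\geq(m-2)(m-4)-2^e>0.\qedhere$$
\end{proof}

For $z\in\RR^M$, let $\sigma_{s,k}(z)=1$ if $z$ defines an l.s.o.p.\ of $\RR[\Gamma_s]$ and $q_{s,k}$ is positive definite on $K_{s,k}$. Let $\sigma_{s,k}(z)=-1$ otherwise.

\begin{lemma}\label{count}
For fixed $d$ and $m$, the vector $\sigma_k(z)=(\sigma_{1,k}(z),\dots,\sigma_{N,k}(z))$ takes at most $\exp(O(n\log n))$ values as $z$ and $k$ vary.
\end{lemma}

\begin{proof}
The part of $\omega_s$ of degree at most $d$ is a finite-dimensional space which does not depend on $z$. An element lies in $\Theta\omega_s$ if and only if it equals $\sum_i\theta_ig_i$ for some $g_i\in\omega_s$. Hence the condition $\sigma_{s,k}(z)=1$ is a first-order formula over $\RR$ in the coordinates of $z$ at the vertices of $\Gamma_s$. By the Tarski--Seidenberg theorem, it is decided by the signs of finitely many polynomials in these coordinates.

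All the $\Gamma_s$ are isomorphic, so the number and the degrees of these polynomials are bounded in terms of $d$ and $m$. Thus all $\sigma_k(z)$ are determined by the signs of $O(N)$ polynomials of bounded degree in $M=O(n)$ variables. Now apply Lemma \ref{warren}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $N\geq n^{4/3}$, Lemma \ref{count} shows that for large $n$ there is an $\eps\in\{\pm1\}^N$ which differs from $\pm\sigma_k(z)$ for all $z$ and $k$. Let $\Delta=\Delta_\eps$.

Suppose that $\kappa Q_k$ is positive definite on $P_k$ for some $\Theta$, $\ell$, $k$ and $\kappa\in\{\pm1\}$, and let $z$ be the corresponding point. By Lemma \ref{primitive}, the form $\kappa\eps_sq_{s,k}$ is positive definite on the non-zero space $K_{s,k}$. Hence $\sigma_{s,k}(z)=\kappa\eps_s$ for every $s$. This contradicts the choice of $\eps$.
\end{proof}

\begin{remark}
For a fixed $\Delta$, the conclusion of Theorem \ref{main} is a first-order statement, so it holds over every real closed field. In particular, treat the coefficients of $\Theta$ and $\ell$ as indeterminates. Then the generic form $Q_k$ on $P_k$, which is non-degenerate by the Lefschetz theorem, is indefinite under every ordering of the field of rational functions.
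\end{remark}

\section{Spheres with few vertices and no fan}

A simplicial sphere is \emph{starshaped} if it is the underlying complex of a complete simplicial fan. Non-starshaped spheres were constructed by Ewald and Schulz \cite{ES}. On the other hand, Mani \cite{Ma} proved that $(d-1)$-spheres with at most $d+3$ vertices are polytopal, and hence starshaped. By prescribing the orientations of single facets, we show that this bound is sharp for fans as well.

\begin{theorem}\label{fan}
For every sufficiently large $d$ there is a PL $(d-1)$-sphere with $d+4$ vertices which is not starshaped.
\end{theorem}

We use oriented matroids \cite{BLSWZ}. A simple arrangement of $n$ oriented pseudolines defines a uniform oriented matroid $\mathcal M$ of rank $3$. Suppose that $\mathcal M$ has a positive circuit. Then its dual $\mathcal M^*$ is acyclic, and the complements of the positive circuits of $\mathcal M$ are the facets of a simplicial PL $(n-5)$-sphere $\Delta(\mathcal M)$ \cite[Sections 4.3 and 9.1]{BLSWZ}.

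Let $\chi$ and $\chi^*$ be the chirotopes of $\mathcal M$ and $\mathcal M^*$. For an ordered facet $F$, the sign $\mu_F=\chi^*(F,v)$ does not depend on $v\notin F$. These signs form a fundamental cycle, since $\chi^*(G,u,v)=-\chi^*(G,v,u)$ for adjacent facets $(G,u)$ and $(G,v)$. Up to a sign which depends only on the orderings, $\mu_F$ is the value of $\chi$ on the three elements outside $F\cup\{v\}$.

\begin{proof}[Proof of Theorem \ref{fan}]
Let $n=d+4$ and $q=\lfloor n/6\rfloor$. For $1\leq i,j\leq q$, consider the four affine functions
$$f_1=x-i,\quad f_2=y-j,\quad f_3=i+j-x-y,\quad f_4=x-y-i+j$$
on $\RR^2$. They vanish at $(i,j)$ and satisfy $f_1+3f_2+2f_3+f_4=0$. As $i$ and $j$ vary, they define $6q-2$ oriented lines. Add generic lines to obtain $n$ in total.

Let $\eps=(\eps_{ij})\in\{\pm1\}^{q\times q}$, and let $\delta>0$ be very small. Inside a small disc around $(i,j)$, replace $f_1$ by $f_1+\eps_{ij}\delta$ and $f_4$ by $f_4-\eps_{ij}\delta$. Reconnect the shifted segments to the original lines near the boundary of the disc. Resolve all other multiple points in the projective plane locally, in a way independent of $\eps$.

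The four functions at $(i,j)$ still satisfy the same relation. The determinants of their four triples are $\eps_{ij}\delta$ times $1$, $2$, $3$, $1$, up to fixed signs. So we obtain a simple pseudoline arrangement, and these four elements form a positive circuit of its oriented matroid $\mathcal M_\eps$. Its complement $F_{ij}$ is a facet of $\Delta(\mathcal M_\eps)$, and
$$\mu_{F_{ij}}=\kappa_{ij}\eps_{ij},$$
where the signs $\kappa_{ij}$ do not depend on $\eps$.

Suppose that $\Delta(\mathcal M_\eps)$ underlies a complete fan with ray generators $p(v)\in\RR^d$. Adjacent cones lie on opposite sides of their common wall. So, after a reflection if necessary, $\operatorname{sign}[F]=\mu_F$ for all facets $F$. Assign arbitrary vectors to the elements which are not vertices. We obtain a $d\times n$ matrix of rank $d$. Up to fixed signs and a common non-zero factor, its maximal minors are the complementary minors of a $4\times n$ matrix whose rows span its kernel. Hence $\eps$ or $-\eps$ is a sign pattern of $q^2$ fixed quartics in $4n$ variables.

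By Lemma \ref{warren}, only $\exp(O(q\log q))$ of the $2^{q^2}$ vectors $\eps$ arise in this way. So for large $d$ some $\Delta(\mathcal M_\eps)$ is not starshaped. It has at most $d+4$ vertices, and by Mani's theorem it has exactly $d+4$.
\end{proof}

\end{document}
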